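# Completeness for the many-valued cover modality and its fixpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We axiomatise Moss's cover modality for coalgebras on categories enriched in an integral commutative quantale $\mathcal V$. The language has arbitrary weighted meets and joins and nested least and greatest fixpoints. The calculus is sound and complete for every 2-functor with a relation lifting if and only if the top of $\mathcal V$ is the join of the squares of the elements totally below it. This condition holds for all finite quantales, all chains, and the quantale of probabilistic metric spaces. When it fails, there is a functor for which no system of one-step rules is complete.

No bound on branching is assumed, and the size of countermodels is independent of the functor. For formulas of finite depth, completeness holds over every integral commutative quantale. Under finiteness assumptions on the functor we obtain finite derivations.

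## 1. Introduction

The coalgebraic logic of Moss [Mo] has one modality $\nabla$, interpreted by lifting the satisfaction relation along the type functor $T$. Kupke, Kurz and Venema [KKV] showed that its finitary two-valued version is axiomatised by three laws, which do not depend on $T$ in their form. One is monotonicity, and the other two describe how $\nabla$ interacts with conjunctions and disjunctions.

Bílková, Kurz, Petrişan and Velebil [BKPV] carried the semantics of $\nabla$ over to categories enriched in a commutative quantale $\mathcal V$. They identified the functors with a relation lifting as those satisfying the Beck-Chevalley Condition (BCC), and they asked how much of coalgebraic logic can be developed over such a base. We answer this question for completeness.

The answer depends on a property of $\mathcal V$. Write $u\lhd\top$ if every subset of $\mathcal V$ with join $\top$ contains an element above $u$. Call $\mathcal V$ *approximable* if
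$$\top=\bigvee\{u\otimes u\mid u\lhd\top\}.$$
In Section 3 we give a calculus $\mathbf M(T)$ for inequalities between formulas. It consists of propositional rules, three laws for $\nabla$, and rules for fixpoints.

**Main Theorem.** *For an integral commutative quantale $\mathcal V$, the following are equivalent:*

1. *$\mathcal V$ is approximable.*
2. *For every 2-functor $T$ on $\mathcal V\text{-}\mathsf{cat}$ satisfying BCC, the calculus $\mathbf M(T)$ is sound and complete.*
3. *For every such $T$, some class of one-step sound rules, together with the propositional and fixpoint rules, derives all valid fixpoint-free inequalities.*

The difficulty lies in building a model. In a finite two-valued fragment, every consistent valuation has a transition that matches it exactly. Over $\mathcal V$, a consistent valuation is only a limit of matched ones. Formulas of infinite depth see the errors at all successors, and $T$ may amplify errors without any uniform bound. We therefore take as states pairs consisting of a valuation and a tolerance. The Beck-Chevalley Condition implies that $T$ preserves density, and this lets each state choose the tolerances of its successors.

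### The level of generality

We assume that the unit of $\mathcal V$ is its top element, as it is in all the examples of [BKPV]. The propositional connectives are the weighted meets and joins. Thus multiplication by a constant and implication from a constant are available, but products and implications of two formulas are not. The calculus is infinitary in general. Its fixpoint rule extends the rule of [Ko], and we make no claim about Park induction.

### The structure of the paper

Section 2 fixes the setting and Section 3 presents the calculus. Sections 4 and 5 contain the syntactic and semantic halves of the argument. They are combined in Section 6, where we also treat arbitrary modalities and functors without BCC. Section 7 proves that approximability is necessary. Section 8 concerns finite depth and finite derivations, and Section 9 gives examples.

### Related work

Our modal laws are weighted versions of those in [KKV]. Bílková and Dostál studied expressivity of the many-valued cover modality [BD13] and proved completeness of the finitary logic over posets [BD22]. The latter paper notes that Moss gave no axiomatisation of his infinitary logic.

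Completeness theorems for finite algebras of truth values appear in [BEGR, LL, KPT]. A sequent calculus for non-expansive logic on fuzzy Kripke frames is given in [GSW]. For two-valued coalgebraic $\mu$-calculi with Park induction, see [ESV].

Reducing completeness to one transition step is due to Pattinson [Pa], and our construction starts from the two-valued ones in [Sc, BV]. For enriched distributivity, see [St, BK16, BK21]. Our cut rule generalises the cut for sets of [SS]. The closure operator is that of [HT], and related uses of density in expressivity proofs occur in [F+]. Comparing states by the ordinals at which approximants become true is Kozen's idea [Ko].

## 2. The base category $\mathcal V$

Throughout, $\mathcal V$ is a commutative quantale with unit $\top\neq\bot$. We write $ab$ for $a\otimes b$ and $[a,b]$ for the internal hom. Categories are small $\mathcal V$-categories and functors are $\mathcal V$-functors. Sets are regarded as discrete categories, and $|X|$ is the set of objects of $X$. For any set $n$, the category $\mathcal V^n$ has homs $\mathcal V^n(y,z)=\bigwedge_i[y_i,z_i]$.

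A module $R:A\nrightarrow B$ is a functor $B^{op}\otimes A\to\mathcal V$. Modules compose by $(R'\cdot R)(c,a)=\bigvee_bR'(c,b)R(b,a)$. A functor $f:A\to B$ gives adjoint modules $f_\diamond\dashv f^\diamond$, where $f_\diamond(b,a)=B(b,fa)$ and $f^\diamond(a,b)=B(fa,b)$.

A 2-functor $T$ on $\mathcal V\text{-}\mathsf{cat}$ is an endofunctor preserving the pointwise order of functors. A square with $fp_0\le gp_1$ is *exact* if $f^\diamond\cdot g_\diamond=(p_0)_\diamond\cdot(p_1)^\diamond$. The inequality $\ge$ always holds. We say that $T$ satisfies *BCC* if it preserves exact squares.

**Theorem 2.1** ([BKPV, Section 5]). *If $T$ satisfies BCC, there is a monotone assignment $R\mapsto\overline TR$ on modules that preserves identities and composition and satisfies $\overline T(f_\diamond)=(Tf)_\diamond$ and $\overline T(f^\diamond)=(Tf)^\diamond$.*

Every module is of the form $(i_0)^\diamond\cdot(i_1)_\diamond$, where $i_0,i_1$ are the injections into its collage. Hence
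$$\overline TR(\beta,\alpha)=T\mathsf{Coll}(R)(Ti_0\beta,Ti_1\alpha).\tag{2.1}$$

**Definition 2.2.** For a set $S$ of objects of $X$, put
$$x\in\operatorname{cl}S\quad\text{iff}\quad\bigvee_{s\in S}X(x,s)X(s,x)=\top.$$
A functor is *dense* if the closure of its image is its whole codomain.

**Lemma 2.3.**

1. *If $x\in\operatorname{cl}S$, then $P(x)G(x)\le\bigvee_{s\in S}P(s)G(s)$ for all functors $P:X\to\mathcal V$ and $G:X^{op}\to\mathcal V$. In particular, $P(x)=\bigvee_{s\in S}P(s)X(s,x)$.*
2. *We have $x\in\operatorname{cl}S$ iff all functors $P,Q:X\to\mathcal V$ with $P\le Q$ on $S$ satisfy $P(x)\le Q(x)$.*
3. *$\operatorname{cl}$ is a closure operator, and $f[\operatorname{cl}S]\subseteq\operatorname{cl}f[S]$ for every functor $f$.*
4. *A 2-functor satisfying BCC preserves dense functors.*

*Proof.* For (1), multiply the defining equation by $P(x)G(x)$ and use functoriality. One direction of (2) follows. For the other, take $P=X(x,-)$ and $Q=\bigvee_sX(x,s)X(s,-)$, which agree on $S$. Item (3) follows from (2). By (1), a functor $e$ is dense iff $e_\diamond\cdot e^\diamond$ is the identity module, and $\overline T$ preserves this equation. ∎

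We put $U=\{u\mid u\lhd\top\}$, so that $\mathcal V$ is approximable iff $\bigvee_{u\in U}uu=\top$.

**Example 2.4.**

1. Every finite $\mathcal V$ is approximable, whether distributive or not. List the subsets with join $\top$ as $E_1,\dots,E_k$. The products $e_1\cdots e_k$ with $e_i\in E_i$ lie in $U$ and have join $\top$. If $U$ has $m$ elements, then $\top=(\bigvee U)^{m+1}\le\bigvee_{u\in U}uu$.
2. If a directed subset of $U$ has join $\top$, then $\mathcal V$ is approximable. This covers every chain: all $u<\top$ lie in $U$, and either their join is $\top$ or $\top\in U$. In particular it covers $[0,\infty]$ and all left-continuous t-norms.
3. The same criterion covers probabilistic metric spaces. Use the step functions with value $0$ on $[0,d]$ and $r$ elsewhere, for $d>0$ and $r<1$.
4. The frame of open subsets of $\mathbb R$ is not approximable, since $U=\{\emptyset\}$.

## 3. The logic and its calculus

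Let $T$ satisfy BCC.

### 3.1. Formulas and models

Formulas are the well-founded trees generated by
$$\varphi::=p\mid\bigvee_{i\in n}\varphi_i\mid\bigwedge_{i\in n}\varphi_i\mid v\varphi\mid[v,\varphi]\mid\nabla_\alpha(\varphi_i)_{i\in n}\mid\mu p.\varphi\mid\nu p.\varphi .$$
Here $p$ is a variable, $v\in\mathcal V$, $n$ is any set, and $\alpha\in Tn$. Bound variables are renamed when necessary. The number of nodes of $\varphi$ is $|\varphi|$. A *term* is a formula without $\nabla$, $\mu$ or $\nu$.

A *model* is a coalgebra $\xi:X\to TX$ with an interpretation of the variables by functors $X\to\mathcal V$. It is *discrete* if $X$ is. Every formula denotes a functor $[\![\varphi]\!]:X\to\mathcal V$. Propositional connectives are computed pointwise, and fixpoints are taken in the complete lattice of such functors. Finally,
$$[\![\nabla_\alpha\vec\varphi]\!](x)=\overline TR(\alpha,\xi x),\qquad R(i,x)=[\![\varphi_i]\!](x).$$
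This is the cover modality of [BKPV], with its arguments displayed as a family. An inequality $\varphi\le\psi$ is *valid* if it holds at every state of every model.

Define $E:\mathcal V^n\nrightarrow n$ by $E(i,z)=z_i$, and put $\heartsuit_\alpha=\overline TE(\alpha,-)$. For $f=([\![\varphi_i]\!])_i:X\to\mathcal V^n$ we have $R=E\cdot f_\diamond$, and so
$$[\![\nabla_\alpha\vec\varphi]\!]=\heartsuit_\alpha\circ Tf\circ\xi.\tag{3.1}$$
More generally, for any 2-functor $T$, we call a functor $\heartsuit:T(\mathcal V^n)\to\mathcal V$ a *modality* and interpret $\heartsuit\vec\varphi$ by (3.1).

### 3.2. The rules

For $z\in\mathcal V^n$ and a matrix $M:n\times m\to\mathcal V$, that is, a module $m\nrightarrow n$, write
$$\chi_z(\vec\varphi)=\bigwedge_{i\in n}[z_i,\varphi_i],\qquad M\vec\psi=\Big(\bigvee_{j\in m}M(i,j)\psi_j\Big)_{i\in n}.$$
The same formula defines $My\in\mathcal V^n$ for $y\in\mathcal V^m$. Inequalities between families are read componentwise, and $\equiv$ abbreviates two inequalities.

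The *propositional rules* are as follows.

**(L)** The relation $\le$ is reflexive and transitive, $\bigvee$ is a least upper bound, and $\bigwedge$ is a greatest lower bound. Each of $v\varphi\le\psi$ and $\varphi\le[v,\psi]$ may be inferred from the other. Moreover,
$$\top\varphi\equiv\varphi,\qquad v(w\varphi)\equiv(vw)\varphi,\qquad\Big(\bigvee_iv_i\Big)\varphi\equiv\bigvee_iv_i\varphi .$$

**(D)** $\displaystyle\chi_z(M\vec\psi)\le\bigvee_{y\in\mathcal V^m}\mathcal V^n(z,My)\,\chi_y(\vec\psi)$.

**(Cut)** Infer $\varphi_i\le\varphi_j$ from premises
$$\chi_z(\vec\varphi)\le\bigvee_{y\in\mathcal V^n}[\mathcal V^n(y,z),c_z]\,\chi_y(\vec\varphi),$$
one for each $z\in\mathcal V^n$ with $z_i\not\le z_j$, where $c_z\ne\top$.

For the *modal rules*, let $e:|\mathcal V^n|\to\mathcal V^n$ be the identity on objects. Given $(\alpha_k)_{k\in m}$ in $Tn$, put $\lambda=(\heartsuit_{\alpha_k})_k:T(\mathcal V^n)\to\mathcal V^m$.

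**($\nabla$1)** From $M\vec\psi\le\vec\varphi$ infer $\overline TM(\alpha,\beta)\,\nabla_\beta\vec\psi\le\nabla_\alpha\vec\varphi$.

**($\nabla$2)** $\displaystyle\chi_a\big((\nabla_{\alpha_k}\vec\varphi)_{k\in m}\big)\le\bigvee_{\Phi\in T|\mathcal V^n|}\mathcal V^m(a,\lambda(Te\,\Phi))\;\nabla_\Phi\big(\chi_z(\vec\varphi)\big)_{z\in\mathcal V^n}$.

**($\nabla$3)** $\displaystyle\nabla_\alpha(M\vec\psi)\le\bigvee_{\beta\in Tm}\overline TM(\alpha,\beta)\,\nabla_\beta\vec\psi$.

For the *fixpoint rules*, define approximants by
$$\mu^\gamma p.\eta=\bigvee_{\delta<\gamma}\eta[\mu^\delta p.\eta/p],\qquad\nu^\gamma p.\eta=\bigwedge_{\delta<\gamma}\eta[\nu^\delta p.\eta/p].$$
Let $\varphi^{\uparrow\gamma}$ arise by replacing every $\mu$ by $\mu^\gamma$, from the inside out. Let $\psi^{\downarrow\gamma}$ arise by replacing every $\nu$ by $\nu^\gamma$.

**(Fix)** $\mu p.\eta\equiv\eta[\mu p.\eta/p]$ and $\nu p.\eta\equiv\eta[\nu p.\eta/p]$.

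**(Lim)** Let $\kappa=|\mathcal V|+|\varphi|+|\psi|$. Infer $\varphi\le\psi$ from the premises $\varphi^{\uparrow\gamma}\le\psi^{\downarrow\gamma}$. Here $\gamma$ ranges over the natural numbers if $\kappa$ is finite, and $\gamma=(2^\kappa)^+$ otherwise.

These rules form $\mathbf M(T)$. Derivations are well-founded trees, and $\vdash$ denotes derivability.

**Remark 3.1.** The inequalities $\varphi^{\uparrow\gamma}\le\varphi$ and $\psi\le\psi^{\downarrow\gamma}$ are valid. They are equalities in a model $X$ whenever the cardinality of $\gamma$ exceeds that of $|X|\times\mathcal V$. Indeed, $f\mapsto\{(x,v)\mid v\le fx\}$ embeds the lattice of functors $X\to\mathcal V$ in the powerset of $|X|\times\mathcal V$.

### 3.3. One-step soundness

A *one-step rule* has inequalities between terms as premises. Its conclusion compares two propositional combinations of formulas $\heartsuit\vec P$, where the $P_i$ are terms. It may be used under any substitution.

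Given an interpretation of the variables on a category $X$, read $\heartsuit\vec P$ as the functor $\heartsuit\circ T[\![\vec P]\!]$ on $TX$. The rule is *one-step sound* if its conclusion holds on $TX$ whenever its premises hold on $X$. Such a rule preserves truth in every model.

**Proposition 3.2.** *The modal rules are one-step sound. Every rule other than (Lim) preserves truth in each model.*

*Proof.* Rules (L) and (Fix) are clear. For (D), take $y$ to be the value of $\vec\psi$ at the state. At a state where $\vec\varphi$ has value $z$, the premise of (Cut) for $z$ would give $\top\le c_z$. So no state has such a value.

If $\vec\psi$ denotes the module $R$, then $M\vec\psi$ denotes $M\cdot R$. Thus ($\nabla$1) and ($\nabla$3) follow from Theorem 2.1.

Suppose $\vec\varphi$ denotes $f:X\to\mathcal V^n$. The family $(\chi_z(\vec\varphi))_z$ denotes $e^\diamond\cdot f_\diamond$. Hence the value of $\nabla_\Phi(\chi_z(\vec\varphi))_z$ at $t\in TX$ is
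$$T(\mathcal V^n)(Te\,\Phi,Tf\,t).\tag{3.2}$$
The left side of ($\nabla$2) has value $\mathcal V^m(a,\lambda(Tf\,t))$. Since $Te$ is dense, Lemma 2.3(1) shows that the right side has the same value. ∎

Soundness of (Lim) will follow from Theorem 5.3.

## 4. The consistent valuations

The results of this section hold with or without the fixpoint rules. A term in variables indexed by $n$ denotes a functor $\mathcal V^n\to\mathcal V$. By the Yoneda Lemma, every such functor $P$ is denoted by a term, namely $\bigvee_zP(z)\chi_z$.

**Lemma 4.1.** *If terms $P,Q$ satisfy $P\le Q$ on $\mathcal V^n$, then $\vdash P(\vec\varphi)\le Q(\vec\varphi)$.*

*Proof.* Write $\vec\chi=(\chi_z(\vec\varphi))_z$ and $h(P)=\bigvee_zP(z)\chi_z(\vec\varphi)$. Since $h$ is monotone, it suffices to derive $P(\vec\varphi)\equiv h(P)$ by induction on $P$.

For the $i$-th variable, we have $z_i\chi_z(\vec\varphi)\le\varphi_i$. Equality holds when $z$ is $\top$ at $i$ and $\bot$ elsewhere. Joins and multiplication by constants are handled by (L).

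The remaining connectives are instances of $P=\chi_a((P_k)_{k\in m})$. Put $M(k,z)=P_k(z)$, so that $P(\vec\varphi)\equiv\chi_a(M\vec\chi)$ by induction. From $a_kP(z)\le P_k(z)$ we get $h(P)\le\chi_a(M\vec\chi)$. Conversely, (D) gives
$$\chi_a(M\vec\chi)\le\bigvee_y\mathcal V^m(a,My)\,\chi_y(\vec\chi),$$
where $y$ ranges over maps $|\mathcal V^n|\to\mathcal V$. Put $\bar y_i=\bigvee_zy_zz_i$. By (L), $\chi_y(\vec\chi)\equiv\chi_{\bar y}(\vec\varphi)$. Since $y_z\le\mathcal V^n(z,\bar y)$, we have $(My)_k\le P_k(\bar y)$, and hence $\mathcal V^m(a,My)\le P(\bar y)$. Each disjunct is therefore below $h(P)$. ∎

**Definition 4.2.** For a family $\vec\varphi$ indexed by $n$, let $\operatorname{Con}(\vec\varphi)$ be the full subcategory of those $z\in\mathcal V^n$ such that, for all terms $P,Q$,
$$\vdash P(\vec\varphi)\le Q(\vec\varphi)\quad\text{implies}\quad P(z)\le Q(z).$$

**Lemma 4.3.** *If $P\le Q$ on $\operatorname{Con}(\vec\varphi)$, then $\vdash P(\vec\varphi)\le Q(\vec\varphi)$.*

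*Proof.* Extend $\vec\varphi$ to a family $\vec\psi$ by two new entries $\psi_0=P(\vec\varphi)$ and $\psi_1=Q(\vec\varphi)$. Let $Z$ be the corresponding power of $\mathcal V$. Any $z\in\operatorname{Con}(\vec\psi)$ restricts to some $z'\in\operatorname{Con}(\vec\varphi)$ and satisfies $z_0=P(z')\le Q(z')=z_1$.

So for each $z$ with $z_0\not\le z_1$ there is a derivable inequality $P'(\vec\psi)\le Q'(\vec\psi)$ such that $c_z=[P'(z),Q'(z)]$ is not $\top$. By functoriality, all $y\in Z$ satisfy
$$Z(z,y)\le[P'(z),P'(y)],\qquad[P'(z),Q'(y)]\le[Z(y,z),c_z].$$
Lemma 4.1 now gives
$$\vdash\chi_z(\vec\psi)\le[P'(z),P'(\vec\psi)]\le[P'(z),Q'(\vec\psi)]\le\bigvee_y[Z(y,z),c_z]\,\chi_y(\vec\psi).$$
Apply (Cut). ∎

The modal laws say that a consistent valuation of modal formulas can be approximated by transitions into consistent valuations.

**Proposition 4.4.** *Let $S=\operatorname{Con}(\vec\varphi)$, with inclusion $\iota:S\to\mathcal V^n$. Let $\vec\theta=(\nabla_{\alpha_k}\vec\varphi)_{k\in m}$, and let $\lambda$ be as in ($\nabla$2). Then*
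$$\operatorname{Con}(\vec\theta)\subseteq\operatorname{cl}\{\lambda(T\iota\,t)\mid t\in TS\}.$$

*Proof.* Write $Z=\mathcal V^n$ and let $d:|S|\to Z$ be the inclusion. Put $\vec\chi=(\chi_z(\vec\varphi))_{z\in Z}$ and $\vec\chi'=(\chi_s(\vec\varphi))_{s\in S}$. The matrix $H=e^\diamond\cdot d_\diamond$ has entries $H(z,s)=Z(z,s)$.

For $y\in S$ we have $Z(z,y)=\bigvee_{s\in S}Z(z,s)Z(s,y)$. Hence $\vdash\vec\chi\le H\vec\chi'$ by Lemma 4.3. Rule ($\nabla$1) for the identity matrix, followed by ($\nabla$3), yields
$$\vdash\nabla_\Phi\vec\chi\le\nabla_\Phi(H\vec\chi')\le\bigvee_{\beta\in T|S|}TZ(Te\,\Phi,Td\,\beta)\,\nabla_\beta\vec\chi'.\tag{4.1}$$
Also $\vdash(E\cdot d_\diamond)\vec\chi'\le\vec\varphi$. So ($\nabla$1) gives $\heartsuit_{\alpha_k}(Td\,\beta)\nabla_\beta\vec\chi'\le\theta_k$ for all $k$, that is,
$$\vdash\nabla_\beta\vec\chi'\le\chi_{\lambda(Td\,\beta)}(\vec\theta).\tag{4.2}$$
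Combine ($\nabla$2), (4.1) and (4.2), using that $\lambda$ is a functor:
$$\vdash\chi_a(\vec\theta)\le\bigvee_{\beta\in T|S|}\mathcal V^m(a,\lambda(Td\,\beta))\,\chi_{\lambda(Td\,\beta)}(\vec\theta).\tag{4.3}$$
If $a\in\operatorname{Con}(\vec\theta)$, we may evaluate (4.3) at $a$. This shows that $a$ lies in the closure of the points $\lambda(Td\,\beta)$. Finally, $Td$ factors through $T\iota$. ∎

**Remark 4.5.** For a map $g:n\to n'$ we have
$$\vdash\nabla_\alpha(\varphi_{gi})_{i\in n}\equiv\nabla_{Tg\,\alpha}(\varphi_j)_{j\in n'},$$
by ($\nabla$1) with $M=g_\diamond$ and with $M=g^\diamond$. By one-step soundness, both sides also denote the same functor on every $TX$. Thus any set of modal formulas can be given a common family of arguments.

## 5. The model construction

In this section $\mathcal V$ is approximable, $T$ is any 2-functor that preserves dense functors, and formulas may contain arbitrary modalities.

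Call $\varphi\le\psi$ *reduced* if $\varphi$ contains no $\mu$ and $\psi$ contains no $\nu$. For a subformula occurrence $\eta$, let $\eta^*$ arise by substituting for the variables bound above $\eta$ their fixpoint formulas, innermost first. The operation $*$ commutes with connectives and modalities. If $\eta$ is a fixpoint formula with body $\eta'$, then $\eta'^*$ is the unfolding of $\eta^*$.

Let $C_L$ and $C_R$ be the sets of formulas $\eta^*$ obtained from $\varphi$ and from $\psi$. These are the usual Fischer-Ladner closures. Put $C=C_L\cup C_R$, and let $m\subseteq C$ consist of the formulas whose main operator is a modality.

**Definition 5.1.** A *Hintikka space* is a full subcategory $S\subseteq\mathcal V^C$ with the following properties.

- **(H1)** Every $z\in S$ respects the propositional connectives in $C$ and gives the same value to a fixpoint formula and its unfolding.
- **(H2)** Every $z\in S$ satisfies $z|_m\in\operatorname{cl}\Lambda[TS]$. Here the component of $\Lambda:TS\to\mathcal V^m$ at $\heartsuit(\theta_i)_i$ is $\heartsuit\circ T\pi$, with $\pi(z)=(z(\theta_i))_i$.

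Write $z'\preceq z$ if $z'\ge z$ on $C_L$ and $z'\le z$ on $C_R$. A subset $S_0\subseteq S$ is *coinitial* if every $z\in S$ has some $z'\preceq z$ in $S_0$.

**Proposition 5.2.** *Let $S$ be a Hintikka space for a reduced inequality $\varphi\le\psi$, and let $S_0$ be coinitial. If $z(\varphi)\not\le z(\psi)$ for some $z\in S$, then $\varphi\le\psi$ fails in a discrete model on $S_0\times U$.*

*Proof.* Put $Y=|S|\times U$ and $Y_0=S_0\times U$. Choose $r(z)\preceq z$ in $S_0$ for each $z$, and define $\rho:Y\to Y_0$ by $\rho(z,u)=(r(z),u)$.

*A space containing valuations and states.* Call a map $f:|S|+Y\to\mathcal V$ *admissible* if it restricts to a functor on $S$ and
$$uf(z)\le f(z,u)\le[u,f(z)]\qquad\text{for all }(z,u)\in Y.$$
Let $W$ have objects $|S|+Y$ and homs $W(w,w')=\bigwedge_f[fw,fw']$, where $f$ ranges over the admissible maps. Every admissible map is a functor on $W$. The inclusions $i_S:S\to W$ and $i_Y:Y\to W$ are functors. Both homs between $z$ and $(z,u)$ are at least $u$. Since $\bigvee_{u\in U}uu=\top$, the functor $i_Y$ is dense. Hence so is $Ti_Y$.

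*The transitions.* For $t\in TS$ and $s\in TY$, write $\hat t$ and $\hat s$ for their images in $TW$. Fix $y=(z,u)\in Y_0$. By (H2) and density,
$$\top=\bigvee_{t,s}\mathcal V^m(z|_m,\Lambda t)\;\mathcal V^m(\Lambda t,z|_m)\;TW(\hat t,\hat s)\;TW(\hat s,\hat t).$$
As $u\lhd\top$, we can choose $t$ and $s$ for which this product is at least $u$. Put $\xi(y)=T\rho\,s$. Interpret a free variable $p$ at $y$ by $z(p)$.

*The modal estimates.* For $\theta\in C$, define admissible maps $\theta^-$ and $\theta^+$ by
$$\theta^\pm(z)=z(\theta),\qquad\theta^-(z,u)=u\,z(\theta),\qquad\theta^+(z,u)=[u,z(\theta)].$$
Let $\theta=\heartsuit(\theta_i)_{i\in n}$ belong to $C_L$. Put $g=(\theta_i^-)_i:W\to\mathcal V^n$, and let $g_0$ be its restriction to $Y_0$. Since $r(z)\preceq z$, we have $g\circ i_Y\le g_0\circ\rho$. Moreover, $\heartsuit\circ Tg$ is a functor whose value at $\hat t$ is $(\Lambda t)_\theta$. For the $t,s$ chosen at $y=(z,u)$, it follows that
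$$u\,z(\theta)\le TW(\hat t,\hat s)\,(\Lambda t)_\theta\le\heartsuit(Tg\,\hat s)\le\heartsuit(Tg_0\,\xi y).\tag{5.1}$$
If $\theta\in C_R$, take $g=(\theta_i^+)_i$ instead. Now $g_0\circ\rho\le g\circ i_Y$, and
$$u\,\heartsuit(Tg_0\,\xi y)\le\mathcal V^m(\Lambda t,z|_m)\,TW(\hat s,\hat t)\,\heartsuit(Tg\,\hat s)\le z(\theta).\tag{5.2}$$

*The values of formulas.* We show that $(\eta^*)^-\le[\![\eta]\!]$ on $Y_0$ for every occurrence $\eta$ in $\varphi$. Here a variable bound above $\eta$ by a fixpoint formula $\zeta$ is interpreted as $(\zeta^*)^-$.

The proof is by induction on $\eta$. The claim is immediate for variables. For propositional connectives, use (H1), the fact that multiplication by $u$ commutes with joins and with multiplication by constants, and the inequalities
$$u\bigwedge a_i\le\bigwedge ua_i,\qquad u[v,a]\le[v,ua].$$
For modalities, use (5.1) and monotonicity. If $\eta=\nu p.\eta'$, then (H1) and induction give $(\eta^*)^-=(\eta'^*)^-\le[\![\eta']\!]$, with $p$ interpreted as $(\eta^*)^-$. Thus $(\eta^*)^-$ is a post-fixed point and lies below $[\![\eta]\!]$.

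In the same way, $[\![\eta]\!]\le(\eta^*)^+$ for occurrences in $\psi$. Here we use (5.2), pre-fixed points for $\mu$, the fact that $[u,-]$ commutes with meets and with $[v,-]$, and the inequalities
$$\bigvee[u,a_i]\le\Big[u,\bigvee a_i\Big],\qquad v[u,a]\le[u,va].$$

If $\varphi\le\psi$ held in the model, we would have $uu\,z(\varphi)\le z(\psi)$ for all $(z,u)\in Y_0$. Taking the join over $u$ gives $z(\varphi)\le z(\psi)$ on $S_0$. By coinitiality this holds on all of $S$, contrary to the assumption. ∎

The next proof uses two results from combinatorics.

- For finite $k$, the product order on a power $\gamma^k$ of an ordinal is a better-quasi-order. In particular, every up-set has finitely many minimal elements, and the up-sets are well-quasi-ordered by $\supseteq$ [NW].
- For infinite $\kappa$, every colouring of the pairs from $(2^\kappa)^+$ with $\kappa$ colours has an infinite homogeneous set [ER].

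**Theorem 5.3 (Small models).** *Suppose $\varphi\le\psi$ is not valid, and put $\kappa=|\mathcal V|+|\varphi|+|\psi|$. Then it fails in a discrete model that is finite if $\kappa$ is finite, and has at most $2^\kappa$ states otherwise.*

*Proof.* Let $X$ be a countermodel. By Remark 3.1, it refutes the reduced inequality $\varphi^{\uparrow\gamma}\le\psi^{\downarrow\gamma}$ for some $\gamma$. Form $C$ for this inequality. Let $h:X\to\mathcal V^C$ send each state to its truth values, and let $S$ be the image of $h$. This is a Hintikka space, since $h(x)|_m=\Lambda(Th\,\xi x)$ when $h$ is viewed as a functor into $S$. By Proposition 5.2 and Remark 3.1, it suffices to find a small coinitial subset.

Let $\eta$ be an occurrence in the original formula $\varphi$, with $k$ binders $\mu$ strictly above it. The number $k$ is finite. For $\sigma\in\gamma^k$, obtain $\eta^\sigma$ from $\eta^{\uparrow\gamma}$ by the following substitutions for the variables bound above $\eta$, innermost first:

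- a variable bound by $\nu p.\zeta$ is replaced by $\nu p.\zeta^{\uparrow\gamma}$;
- the variable of the $i$-th binder $\mu p.\zeta$, counted from the root, is replaced by $\mu^{\sigma_i}p.\zeta^{\uparrow\gamma}$.

The formulas $\eta^\sigma$ make up $C_L$. Indeed, the operation commutes with connectives and modalities, and $(\nu p.\zeta)^\sigma$ unfolds to $\zeta^\sigma$. A $\nu$-variable gives the same formula as its binder. For a $\mu$-formula, and for an occurrence of the $i$-th $\mu$-variable with body $\zeta$, we have respectively
$$(\mu p.\zeta)^\sigma=\bigvee_{\delta<\gamma}\zeta^{(\sigma,\delta)},\qquad p^\sigma=\bigvee_{\delta<\sigma_i}\zeta^{(\sigma_1,\dots,\sigma_{i-1},\delta)}.$$

The value of $\eta^\sigma$ increases with $\sigma$. So for $z\in S$ and $v\in\mathcal V$, the set
$$A(z,\eta,v)=\{\sigma\in\gamma^k\mid v\le z(\eta^\sigma)\}$$
is an up-set. For occurrences in $\psi$, exchange $\mu$ with $\nu$ and $\uparrow$ with $\downarrow$, and use the up-set $\{\sigma\mid z(\eta^\sigma)\le v\}$. Then
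$$A(z',\eta,v)\supseteq A(z,\eta,v)\text{ for all }\eta,v\quad\text{implies}\quad z'\preceq z.\tag{5.3}$$

Choose $z_0,z_1,\dots$ in $S$ by transfinite recursion, with $z_i\not\preceq z_j$ for $i<j$, until the chosen set is coinitial. If $\kappa$ is finite, there are finitely many pairs $(\eta,v)$. A finite product of well-quasi-orders is a well-quasi-order, so (5.3) forces the sequence to be finite.

Let $\kappa$ be infinite, and suppose the sequence reaches length $(2^\kappa)^+$. List the minimal elements of each $A(z_i,\eta,v)$. The lengths of these lists, as a function of $(\eta,v)$, admit at most $2^\kappa$ possibilities. So we may assume that they do not depend on $i$. Each $z_i$ is then coded by a vector of at most $\kappa$ ordinals, all with the same index set.

By (5.3), for $i<j$ some coordinate of the code of $z_i$ exceeds the same coordinate for $z_j$. Colour $\{i,j\}$ by such a coordinate. An infinite homogeneous set yields an infinite descending sequence of ordinals, which is impossible. ∎

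## 6. Soundness and completeness

**Theorem 6.1.** *Let $\mathcal V$ be approximable and let $T$ satisfy BCC. An inequality is derivable in $\mathbf M(T)$ iff it is valid.*

*Proof.* If the conclusion of (Lim) is not valid, it fails in a model of the size given by Theorem 5.3. By Remark 3.1, one of its premises fails there too. Together with Proposition 3.2, this proves soundness.

Suppose $\varphi\le\psi$ is valid. Every $\varphi^{\uparrow\gamma}\le\psi^{\downarrow\gamma}$ is then valid, so by (Lim) we may assume that the inequality is reduced. Regard $C$ as a family indexed by itself, and put $S=\operatorname{Con}(C)$.

Condition (H1) holds by reflexivity and (Fix). By Remark 4.5, we may give every modal formula in $C$ the argument family $C$. If $z\in S$, then $z|_m$ is consistent for these formulas, and Proposition 4.4 gives (H2).

Since there is no countermodel, Proposition 5.2 with $S_0=S$ shows that $z(\varphi)\le z(\psi)$ for all $z\in S$. Lemma 4.3 yields $\vdash\varphi\le\psi$. ∎

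The argument also applies to other modalities. Call a class of one-step rules *one-step complete* if every one-step sound rule is derivable from it and the propositional rules.

**Theorem 6.2.** *Let $\mathcal V$ be approximable, let $T$ be a 2-functor preserving dense functors, and fix any class of modalities. Every one-step sound and one-step complete class of rules, together with the propositional and fixpoint rules, is sound and complete.*

*Proof.* Only (H2) for $S=\operatorname{Con}(C)$ needs a new argument. Let $P\le Q$ on $\Lambda[TS]$. Consider the following rule, in variables indexed by $C$. Its premises are the term inequalities derivable for $C$, one for each pair of functors so denoted. Its conclusion is $P\le Q$ applied to the formulas in $m$, with their arguments replaced by the corresponding variables.

An interpretation $X\to\mathcal V^C$ satisfying the premises factors through $S$. Hence the rule is one-step sound, and therefore derivable. Substituting $C$ shows that $P(z|_m)\le Q(z|_m)$ for every $z\in S$. Now apply Lemma 2.3(2). ∎

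## 7. Approximability is necessary

A one-step rule cannot distinguish a functor from a dense subfunctor. We show that formulas of infinite depth can do so when $\mathcal V$ is not approximable.

A *cover* is a down-set $D\subseteq\mathcal V\times\mathcal V$ that contains all pairs with a coordinate $\bot$ and satisfies $\bigvee_{(a,b)\in D}ab=\top$.

**Lemma 7.1.** *If $\mathcal V$ is not approximable, there is a decreasing sequence $(D_\gamma)_{\gamma<\delta}$ of covers whose intersection is not a cover.*

*Proof.* The intersection of two covers is a cover, since it contains the coordinatewise products of their members.

Let $(a,b)$ belong to every cover, with $a,b\ne\bot$. The down-set $D$ of all pairs not above $(a,b)$ is then not a cover. Suppose some set $J$ with join $\top$ had no element above $a\vee b$. For each $c\in J$, either $(c,\top)$ or $(\top,c)$ would lie in $D$, making $D$ a cover. Thus $a\vee b\in U$.

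Since $ab\le(a\vee b)(a\vee b)$, the intersection of all covers is not a cover. Well-order the covers and form the intersections of initial segments. The first intersection that is not a cover occurs at a limit ordinal $\delta$, and its predecessors form the required sequence. ∎

Define a 2-functor $K$ as follows. The objects of $KX$ are the pairs of modules $l:1\nrightarrow X$ and $r:X\nrightarrow1$ with
$$r\cdot l=\bigvee_xr(x)l(x)=\top.$$
The hom from $(l,r)$ to $(l',r')$ is $\top$ if $l\le l'$ and $r'\le r$, and is $\bot$ otherwise. Put $Kf(l,r)=(f_\diamond\cdot l,\;r\cdot f^\diamond)$. This is well defined because $f^\diamond\cdot f_\diamond$ lies above the identity. If $f\le g$, then $f_\diamond\le g_\diamond$ and $g^\diamond\le f^\diamond$, so $Kf\le Kg$.

**Lemma 7.2.** *$K$ satisfies BCC.*

*Proof.* Take an exact square $fp_0\le gp_1$, and suppose $Kf(l,r)\le Kg(l',r')$. By adjunction and exactness,
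$$l\le(p_0)_\diamond\cdot(p_1)^\diamond\cdot l',\qquad r'\le r\cdot(p_0)_\diamond\cdot(p_1)^\diamond.$$
Put $l''=(p_1)^\diamond\cdot l'$ and $r''=r\cdot(p_0)_\diamond$. Then $r''\cdot l''\ge r\cdot l=\top$. The displayed inequalities and the counits give $(l,r)\le Kp_0(l'',r'')$ and $Kp_1(l'',r'')\le(l',r')$. ∎

**Theorem 7.3.** *If $\mathcal V$ is not approximable, there are a 2-functor $T$ satisfying BCC and a valid fixpoint-free inequality that is not derivable from the propositional rules, the fixpoint rules and all one-step sound rules.*

*Proof.* *The functor.* Let $FX=\mathcal V\otimes\mathcal V^{op}\otimes KX$. Constant functors satisfy BCC. Tensor products preserve BCC because multiplication distributes over joins. So $F$ satisfies BCC.

Take $(D_\gamma)_{\gamma<\delta}$ from Lemma 7.1. The *rank* of $(l,r)\in KX$ is the least $\gamma$ such that $(r(x),l(x))\notin D_\gamma$ for some $x$. It exists because $r\cdot l=\top$ and the intersection is not a cover. Let $TX$ be the full subcategory of $FX$ on the objects
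$$(a,b,l,r)\quad\text{with}\quad(a,b)\in D_{\operatorname{rank}(l,r)}.$$
The values of $Kf(l,r)$ at $fx$ lie above those of $(l,r)$ at $x$. Hence $Kf$ does not increase rank, and $T$ is a subfunctor of $F$.

The subcategory $TX$ is dense in $FX$. Indeed, let $(a,b,l,r)\in FX$ and $(c,d)\in D_{\operatorname{rank}(l,r)}$. Then $(ac,bd,l,r)\in TX$, and the product of the two homs between these objects is at least $cd$.

By Lemma 2.3(1), the join in the exactness equation for $F$ may be restricted to this dense subcategory. So $T$ satisfies BCC.

*Interpreting derivations in $F$-models.* By (2.1), $\overline T$ is the restriction of $\overline F$. Formulas for $T$ therefore have a meaning in all $F$-models, extending their meaning in $T$-models. By density and Lemma 2.3(2), a rule that is one-step sound for $T$ is one-step sound for $F$.

Let $\mathbb O$ be the $F$-coalgebra with one state and transition $(\top,\top,\top,\top)$. Every derivable inequality holds in $\mathbb O$. For (Lim), this follows from Remark 3.1.

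*Two modalities.* Every modality $\heartsuit:F(\mathcal V^n)\to\mathcal V$ is expressed in all $F$-models by the $T$-formula
$$\bigvee_{\Phi\in T|\mathcal V^n|}\heartsuit(Te\,\Phi)\,\nabla_\Phi(\chi_z(\vec\varphi))_z.$$
This follows from (3.2) and Lemma 2.3(1), since $T|\mathcal V^n|\to T(\mathcal V^n)\to F(\mathcal V^n)$ is dense.

For a family $w=(w_c)_{c\in\mathcal V}$, put $w^\sharp=\bigwedge_c[w_c,c]$. This is a contravariant functor of $w$ that turns joins into meets. Define a unary modality $\heartsuit$ and modalities $\spadesuit_c$ of arity $|\mathcal V|$ by
$$\heartsuit(a,b,l,r)=\begin{cases}a&\text{if }r(v)\le v\text{ for all }v,\\ \bot&\text{otherwise,}\end{cases}$$
$$\spadesuit_c(a,b,l,r)=\begin{cases}[b,c]&\text{if }l(w)\le w^\sharp\text{ for all }w,\\ \top&\text{otherwise.}\end{cases}$$
They are functors: in the order of $K$, the first condition is closed upwards and the second downwards.

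*The inequality.* For $\gamma\le\delta$, define recursively
$$\varphi_\gamma=\heartsuit\Big(\bigwedge_{\varepsilon<\gamma}\varphi_\varepsilon\Big),\qquad\theta_{\gamma,c}=\spadesuit_c\Big(\bigvee_{\varepsilon<\gamma}\theta_{\varepsilon,d}\Big)_{d\in\mathcal V}.$$
In an $F$-model, put $f_\gamma=[\![\varphi_\gamma]\!]$ and $g_\gamma(x)=\big(([\![\theta_{\gamma,c}]\!](x))_c\big)^\sharp$. Let $\xi(x)=(a,b,l,r)$. Unfolding (3.1) and the action of $K$ gives:

- If $r\le f_\varepsilon$ for all $\varepsilon<\gamma$, then $f_\gamma(x)=a$. Otherwise $f_\gamma(x)=\bot$.
- If $l\le g_\varepsilon$ for all $\varepsilon<\gamma$, then $[\![\theta_{\gamma,c}]\!](x)=[b,c]$ and $g_\gamma(x)=b$. Otherwise $[\![\theta_{\gamma,c}]\!](x)=\top$ and $g_\gamma(x)=\bot$.

In a $T$-model we have $(f_\gamma(x),g_\gamma(x))\in D_\gamma$ for all $x$ and all $\gamma<\delta$, by induction on $\gamma$. If one of the two conditions fails, the pair has a coordinate $\bot$. If both hold, the induction hypothesis puts every $(r(y),l(y))$ in every $D_\varepsilon$ with $\varepsilon<\gamma$. So the rank is at least $\gamma$, and $(a,b)\in D_\gamma$.

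At $\gamma=\delta$ the two conditions cannot both hold, since ranks are below $\delta$. Hence
$$\varphi_\delta\le\theta_{\delta,\bot}$$
is valid in all $T$-models. In $\mathbb O$ both conditions hold at every stage, by induction. There $\varphi_\delta$ has value $\top$ and $\theta_{\delta,\bot}$ has value $\bot$. So the inequality is not derivable. ∎

*Proof of the Main Theorem.* Theorem 6.1 gives (1)⇒(2), Proposition 3.2 gives (2)⇒(3), and Theorem 7.3 gives (3)⇒(1). ∎

## 8. Finite depth and finite derivations

The counterexample above needs infinite depth. A formula has *finite depth* if it is fixpoint-free and the nesting of $\nabla$ in it has a finite bound.

**Theorem 8.1.** *For every integral commutative $\mathcal V$ and every $T$ satisfying BCC, the propositional and modal rules derive all valid inequalities of finite depth.*

*Proof.* We form $\operatorname{Con}$ using these rules only. If $T1$ is empty, then ($\nabla$2) with $n=m=\emptyset$ derives $\bigwedge\emptyset\le\bigvee\emptyset$, and hence everything. Otherwise one-state models realise all valuations, and Lemma 4.1 settles depth $0$.

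By Remark 4.5, a valid inequality of depth at most $d+1$ can be written as $P(\vec p,\vec\theta)\le Q(\vec p,\vec\theta)$. Here $\vec p$ lists distinct variables, $\theta_k=\nabla_{\alpha_k}\vec\psi$, and $\vec\psi$ has depth at most $d$.

The values of $\vec\psi$ at states of models lie in $S=\operatorname{Con}(\vec\psi)$, by soundness. They are dense in $S$, by the induction hypothesis and Lemma 2.3(2). By (3.1), the injections into a coproduct of models preserve truth values. So there is a single model $X$ for which $h=[\![\vec\psi]\!]:X\to S$ is dense. Then $Th$ is dense.

Given $t\in TX$ and values $\vec v$ for the variables, adjoin an isolated state with transition $t$ and these values. Validity at that state shows that $P(\vec v,-)\le Q(\vec v,-)$ at $\lambda(T\iota\,Th\,t)$. By Lemma 2.3 and Proposition 4.4, this inequality holds on $\operatorname{Con}(\vec\theta)$. Thus $P\le Q$ on $\operatorname{Con}(\vec p,\vec\theta)$, and Lemma 4.3 applies. ∎

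**Corollary 8.2.** *Let $\mathcal V$ be finite, let $T$ satisfy BCC, and let $Tn$ be finite for all finite $n$. Then $\mathbf M(T)$ restricted to finite formulas is sound and complete. Valid fixpoint-free inequalities between finite formulas have finite derivations.*

*Proof.* For finite formulas, all index sets used in Section 4 and in Theorem 6.1 are finite. The only rule with infinitely many premises is (Lim), and it is not used for reduced inequalities. ∎

For real truth values, finite derivations suffice up to any prescribed error. Let $\mathcal V=[0,1]$ with the Łukasiewicz tensor, and write $u^j$ for tensor powers. Two objects are *$u$-close* if both homs between them are at least $u$. A *$u$-net* is a finite set of objects containing one that is $u$-close to any given object.

Assume that $T$ satisfies BCC, that $Tn$ has a $u$-net for all finite $n$ and $u<1$, and that some $k\ge1$ satisfies
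$$\Big(\bigwedge_xY(fx,gx)\Big)^k\le TY(Tf\,t,Tg\,t)\tag{8.1}$$
for all $f,g:X\to Y$ and $t\in TX$.

The *finite calculus* uses finite fixpoint-free formulas. It has all rules with finitely many premises between finite terms that are valid in $[0,1]$. It also has ($\nabla$1) and the following axioms for each $u<1$:

- ($\nabla$2), with $|\mathcal V^n|$ replaced by a $u$-net $N$ of $\mathcal V^n$, the join restricted to a $u$-net of $TN$, and the left side multiplied by $u^{2k+2}$;
- ($\nabla$3), with the join restricted to a $u$-net of $Tm$, and the left side multiplied by $u^2$.

**Theorem 8.3.** *Under these assumptions, a finite fixpoint-free inequality $\varphi\le\psi$ is valid iff $u\varphi\le\psi$ has a derivation in the finite calculus for every $u<1$.*

*Proof.* Round each point of $\mathcal V^n$ to a $u$-close point of $N$. By (8.1), every point $Te\,\Phi$ in the original ($\nabla$2) is $u^{k+1}$-close to one retained in the new axiom. By (3.2), the corresponding disjunct loses at most a factor $u^{2k+2}$. Similarly, a disjunct in ($\nabla$3) loses at most $u^2$. So the calculus is sound, and letting $u$ tend to $1$ proves one direction.

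For the other direction, define $\operatorname{Con}$ by finite terms and finite derivations. Suppose $P\le Q$ on $\operatorname{Con}(\vec\varphi)$. Terms are continuous, so the set $\{z\mid P(z)\ge Q(z)+1-u\}$ is compact. It is covered by the open sets on which derivable inequalities fail, hence by finitely many of them. One propositional rule now gives $\vdash uP(\vec\varphi)\le Q(\vec\varphi)$. This replaces Lemma 4.3.

Repeat the proof of Proposition 4.4, indexing $\vec\chi$ by a $u$-net of $\mathcal V^n$ and $\vec\chi'$ by a $u$-net of $S$. The inequality $u^2\vec\chi\le H\vec\chi'$ holds on $S$, so $\vdash u^3\vec\chi\le H\vec\chi'$. If $M$ is $u^3$ times the identity matrix, then $\overline TM(\Phi,\Phi)\ge u^{3k}$ by (2.1) and (8.1).

We obtain (4.1) with a finite join and a factor $u^{3k+2}$ on the left. Hence we obtain (4.3) with a factor $u^{5k+4}$. Evaluate at a consistent $a$ and let $u$ tend to $1$. This gives the conclusion of Proposition 4.4.

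Thus $\operatorname{Con}(C)$ is a Hintikka space. If $\varphi\le\psi$ is valid, Proposition 5.2 gives $z(\varphi)\le z(\psi)$ throughout it. So $\vdash u\varphi\le\psi$ for every $u<1$. ∎

## 9. Examples

**Example 9.1 (Moss's original logic).** Let $\mathcal V$ be the two-element chain, and let $G$ be a set functor preserving weak pullbacks, with its usual relation lifting $\overline G$. Put $T(X,\le)=(GX,\overline G(\le))$. This satisfies BCC because $\overline G$ preserves composition, graphs and converses. Its discrete coalgebras are exactly the $G$-coalgebras. Theorems 5.3 and 6.1 therefore axiomatise Moss's infinitary logic, extended by disjunctions, variables and fixpoints, for every such $G$.

**Example 9.2 (Kripke-polynomial functors).** The Kripke-polynomial functors of [BKPV, Section 6] satisfy BCC. They include $\mathbb LX=[X^{op},\mathcal V]$ and $\mathbb UX=[X,\mathcal V]^{op}$, whose cover modalities express the many-valued diamond and box. Theorem 6.1 applies to all of them over each approximable quantale.

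Over the Łukasiewicz quantale, Theorem 8.3 applies if the constants are totally bounded. Both of its additional hypotheses follow by induction on the functor, using the Arzelà-Ascoli theorem for $\mathbb L$.

**Example 9.3 (Optimal transport).** Over $[0,\infty]$, let $TX$ consist of the finitely supported probability distributions, with the least expected distance of a coupling as hom. This satisfies BCC. Given an exact square, lift a coupling of the two image distributions to a coupling of the original ones. Then choose a nearly optimal intermediate point for each pair in its support. So Theorem 6.1 applies to Markov chains.

**Example 9.4 (Liftings of set functors).** Let $\mathcal V$ be approximable. Suppose that $T|X|\to TX$ is always surjective and that (8.1) holds with $k=1$. Then $T$ preserves dense functors.

To see this, let $f:Y\to X$ be dense and $u\in U$. Choose $g:|X|\to Y$ with $fgx$ being $u$-close to $x$. Every object of $TX$ is then $u$-close to the image of $Tf$. Thus Theorems 5.3 and 6.2 apply without BCC, for instance to the Hausdorff and Kantorovich liftings over $[0,1]$.

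## 10. Conclusion

Three weighted modal laws axiomatise the cover modality for all functors with a relation lifting. At finite depth this holds over every integral commutative quantale. For the full language it holds exactly over the approximable ones, where the size of countermodels can also be bounded independently of the functor.

Two questions remain. The counterexample of Section 7 preserves the order between functors, as required in [BKPV], but we have not required it to preserve their distances. We do not know the exact condition on $\mathcal V$ for distance-preserving functors. We also do not know the exact condition when the unit of $\mathcal V$ is not its top.
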